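# Combining crustal echoes and pressure modes for an exact neutron star radius relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal relations predict a neutron star's radius from its mass and oscillation frequencies, up to a scatter caused by the unknown equation of state (EOS). For the recent relation $R(M,f,p_1)$, this scatter is tens of meters. We prove that higher pressure modes remove it entirely. In full general relativity, we derive an exact relation between the radius, the mass, and the quadrupolar $p$-mode frequencies. It requires a known surface layer that ends in a jump of the acoustic impedance. Below that layer the EOS may be any piecewise smooth one, including composition gradients and slow phase transitions. From $N$ modes, an explicit estimator recovers the radius with a deterministic error $O(N^{-2})$ and without training data. The result concerns idealized spectra, since the overtones it uses lie far above the band of planned detectors.

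## I. Introduction

The radius of a neutron star depends on the poorly known EOS of its core. Universal relations reduce this dependence by expressing the radius through other observables, such as the mass and the $f$-mode frequency [1,2]. They continue to be refined, for example by stiffness corrections [3]. Krüger and Völkel [4] added the first pressure mode and found a relation $R(M,f,p_1)$ whose residuals have a standard deviation of about 37 m. With simulation-based inference (SBI), they obtained calibrated 68% intervals as narrow as 18 m. They call the remaining scatter "EOS noise."

Three limitations remain. First, it is not known whether further modes drive the EOS noise to zero or leave a floor. Second, the error bars refer to a chosen EOS ensemble, as do those of conformal prediction [5]. Third, they do not cover physics absent from that ensemble. Other approaches do not settle these points. The EOS-independent results of Ref. [6] are inequalities, and the inversion of spacetime modes in Ref. [7] is numerical. Closest to our aim are proposals to infer the radius from envelope modes of very high multipole order [8] or from a fit to the crust–core interface mode [9].

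In this work, we extend the sequence $R(M,f)$, $R(M,f,p_1)$, … to all pressure modes and show that it ends in an exact relation. The key idea is to use the outermost layer of the crust as a ruler. Sound reflected at its base modulates the $p$-mode frequencies, and the period of this echo depends only on $M$, $R$, and the EOS of that layer.

Such modulations are known as acoustic glitches in helioseismology [10] and as the solotone effect in geophysics [11]. They have also been seen in computed radial spectra of neutron stars [12]. We borrow from this literature, from Tassoul's asymptotic theory [13], and from trace formulas for layered planets [14].

Two new steps turn the idea into a theorem. We control the coupling to gravitational waves, whose weak effect on high overtones has been observed numerically [15]. We also show that the phase of the crustal echo distinguishes it from all earlier echoes of the unknown interior.

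We set $G$ and the speed of light to one. No simulations are reported.

## II. Methods

### A. Class of neutron star models

We consider static perfect-fluid stars with energy density $\epsilon$, pressure $p$, and adiabatic sound speed $c$. The metric has $g_{tt}=-\alpha^2$ and $g_{rr}=\beta^2=(1-2m/r)^{-1}$. We write

$$
w=\epsilon+p,\qquad \mu=m+4\pi r^3p,\qquad g=\alpha'/\alpha=\beta^2\mu/r^2,\qquad h=\int_0^p\frac{dp}{w}.
$$

We make three assumptions.

* **(A1) Unknown interior.** The star has finitely many layers. In each layer except the outermost, $\epsilon$ and $c$ are smooth positive functions of $p$, up to the layer boundaries. They may jump at interfaces, and $c^2$ need not equal $dp/d\epsilon$. Interfaces move with the fluid (slow conversion).
* **(A2) Known top layer.** The outermost layer $0\le h\le h_*$ is barotropic, with $c^2=dp/d\epsilon>0$ for $h>0$. In it, $w$ is $h^n$ times a smooth positive function of $h$, with $n>1$. This EOS and $h_*$ are known.
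* **(A3) Detectable base.** The impedance $wc$ jumps at $h_*$, and $\cos\pi n\ne0$. The size of the jump need not be known.

The standard four-segment fit to the SLy crust [16] satisfies (A2) and (A3). Its top segment is a polytrope with $\Gamma=1+1/n=1.58425$. At $2.44\times10^7\,\mathrm{g/cm^3}$, where $h_*=3.82\times10^{-4}$, the exponent changes to $1.28733$. Hence $n=1.712$ and $\cos\pi n=0.62$.

### B. Mode spectrum

Let $s(r)=\int_0^r\beta\,dr/(\alpha c)$ be the sound travel time from the center, and let $\tau=s(R)$. Sound crosses the interior layers in times $d_1,\dots,d_{j_*}$, numbered outward, and the top layer in time $t_*$. The outer boundary of layer $j$ has reflection coefficient

$$
\gamma_j=\frac{(wc)_{\rm out}-(wc)_{\rm in}}{(wc)_{\rm out}+(wc)_{\rm in}}\in(-1,1),\qquad \gamma_*=\gamma_{j_*}.
$$

Fix a multipole $l\ge2$, for instance $l=2$. Start from $(P,Q)=(1,(-1)^l)$, and for $j=1,\dots,j_*$ apply

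$$
Q\mapsto e^{2i\omega d_j}Q,\qquad\text{then}\qquad (P,Q)\mapsto(P+\gamma_jQ,\;Q+\gamma_jP). \tag{1}
$$

With the resulting $P$ and $Q$, define

$$
\mathcal D(\omega)=P-e^{-i\pi\lambda}e^{2i\omega t_*}Q,\qquad \lambda=n-\tfrac32 . \tag{2}
$$

**Theorem 1.** *Assume (A1) and (A2), and fix $C_0>0$. The zeros of $\mathcal D$ are real, simple, and uniformly separated. For sufficiently large $\operatorname{Re}\omega$, they correspond one-to-one to the polar quasinormal modes of the full Einstein–Euler equations with $|\operatorname{Im}\omega|\le C_0$. Each mode differs from its zero by $O(1/\omega)$.*

The proof is given in Secs. S1 and S2. These modes are the high-order $p$-modes, and we denote their real parts by $\omega_1<\omega_2<\cdots$. Adding or omitting finitely many modes affects none of the results below.

Let $\mathcal E$ be the set of combinations of $d_1,\dots,d_{j_*},t_*$ with non-negative integer coefficients. It has finitely many points in any bounded interval. Write $\hat\phi(\xi)=\int\phi(y)e^{-i\xi y}dy$.

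**Lemma 1.** *There are amplitudes $A_\theta$, $\theta\in\mathcal E$, such that for every $\phi\in C_c^\infty(0,\infty)$,*

$$
\frac1\Omega\sum_k\phi(\omega_k/\Omega)\,e^{-2i\omega_kt}
=A_\theta\,\hat\phi\big(2\Omega(t-\theta)\big)+O(\Omega^{-1}) \tag{3}
$$

*as $\Omega\to\infty$, uniformly for bounded $t\ge0$. Here $\theta$ is the point of $\mathcal E$ nearest to $t$. Moreover,*

$$
A_0=\frac\tau\pi,\qquad \operatorname{Im}A_\theta=0\ \ (\theta<t_*),\qquad
\operatorname{Im}A_{t_*}=-\frac{t_*}{\pi}\gamma_*\cos\pi n. \tag{4}
$$

The proof is given in Sec. S3. Physically, reflections at the center and at interfaces have real coefficients, and only the surface adds a complex phase. The shortest closed sound path that touches the surface is the round trip through the top layer.

### C. Universal relation

Integrating the structure equations inward from $r=R$, $m=M$ gives $t_*=T(M,R)$, a function that involves only the EOS of the top layer. There $\alpha^2=(1-2M/R)e^{-2h}$ and $\alpha\beta=e^{-\psi}$, with $\psi=\int_0^h4\pi r^3w\,dh/\mu$. Using $dr=-dh/g$ and $r=2m/(1-\alpha^2e^{2\psi})$, we find

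$$
T(M,R)=\int_0^{h_*}\frac{4m^2e^{\psi}\,dh}{\mu\,c\,(1-\alpha^2e^{2\psi})^2}. \tag{5}
$$

**Theorem 2.** *Under (A1)–(A3), the following limit exists for every $t>0$, and*

$$
\boxed{\;T(M,R)=\min\Big\{t>0:\ \lim_{N\to\infty}\frac1N\sum_{k=1}^N\sin(2\omega_kt)\ne0\Big\}.\;} \tag{6}
$$

*At the minimizing $t$, the limit equals $(t_*/\tau)\gamma_*\cos\pi n$.*

*Proof.* For fixed $t$, the right side of Eq. (3) tends to $A_t\int\phi$, where we set $A_t=0$ for $t\notin\mathcal E$. Since the frequencies are uniformly separated, the limit extends by approximation to the indicator function of $(0,1]$. Taking $t=0$ shows that the number of modes below $\Omega$ is asymptotic to $\tau\Omega/\pi$. The mean of $e^{-2i\omega_kt}$ is therefore $\pi A_t/\tau$. Take imaginary parts and use Eq. (4). ∎

For a light top layer, Eq. (5) reduces to

$$
T_0(M,R)=4M\int_0^{h_*}\frac{dh}{c(h)\,[1-(1-2M/R)e^{-2h}]^2}, \tag{7}
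$$

which increases strictly with $R$. To bound the difference, let $\delta=4\pi R^3w(h_*)/M$. Throughout the layer,

$$
1-\frac\delta3\le\frac mM\le1,\qquad m\le\mu\le(1+\delta)M,\qquad
0\le\psi\le\frac{\delta h_*}{1-\delta/3},\qquad 1-\alpha^2\ge\frac{2M}R .
$$

These bounds give $|T/T_0-1|\le2\delta$ whenever $\delta\le10^{-2}$ and $h_*R/M\le10^{-1}$.

The inward integration depends smoothly on $R$ and on the density scale of the layer. Hence $\partial_RT>0$ on any compact range of radii above $2M$, once $\delta$ is small enough. We assume from now on that $R$ lies in such a range, so that Eq. (6) determines it uniquely.

For the SLy top layer with $M\ge M_\odot$ and $R\le15$ km, we have $\delta<5.3\times10^{-7}$ and $\partial\ln T_0/\partial\ln R>1.98$. Using $T_0$ in place of $T$ therefore changes the radius by less than 1 cm. To about 0.1%, $T_0\simeq2\sqrt{nh_*}\,R^2/M$ gives $R\simeq4.42\sqrt{Mt_*}$.

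## III. Application and results

We now ask how fast the radius is recovered from finitely many modes, what this implies for SBI, and which systematic errors remain.

### A. Accuracy of the predicted radius

In this subsection we set $M=1$. Choose a smooth, even, non-negative window $\phi$ supported in $[-\frac12,\frac12]$, with unit integral. Given $N$ modes, put $\Omega=2\omega_N/5$ and form

$$
\Sigma_j(t)=\frac1\Omega\sum_{k\le N}\phi(\omega_k/\Omega-j)\,e^{-2i\omega_kt},\qquad j=1,2 .
$$

The estimator has three steps.

1. Let $t_1$ be the smallest $t\ge0$ with $|\operatorname{Im}(\Sigma_1^2\overline{\Sigma_2})|\ge\Omega^{-1/2}$.
2. Let $t_2$ maximize $|\Sigma_1|$ on $|t-t_1|\le\Omega^{-1/2}$.
3. Set $\hat t=t_2+\arg(\Sigma_2\overline{\Sigma_1})/(2\Omega)$, with the principal argument evaluated at $t_2$. Solve $T(M,\hat R_N)=\hat t$.

**Theorem 3.** *For every star satisfying (A1)–(A3), the estimator is defined for all large $N$, and*

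$$
|\hat R_N-R|\le C\,N^{-2}. \tag{8}
$$

*The constant $C$ depends on the star and the window. The estimator itself uses no information about the interior.*

*Proof.* Let $\theta\in\mathcal E$ be nearest to $t$, and put $\xi=2\Omega(t-\theta)$. Lemma 1 gives

$$
\Sigma_j=A_\theta e^{-ij\xi}\hat\phi(\xi)+O(\Omega^{-1}),\qquad
\Sigma_1^2\overline{\Sigma_2}=|A_\theta|^2A_\theta\,\hat\phi(\xi)^3+O(\Omega^{-1}).
$$

The oscillating phases cancel in the triple product, and $\hat\phi$ is real. For $\theta<t_*$, the imaginary part is therefore $O(\Omega^{-1})$, which is below the threshold. At $t=t_*$, it tends to a nonzero constant. Hence $t_1\le t_*$, and its nearest echo is $t_*$. Since $\hat\phi(\xi)=O(1/|\xi|)$, reaching the threshold requires $|\xi|=O(\Omega^{1/6})$. Thus $t_*-t_1=O(\Omega^{-5/6})$.

The interval in step 2 then contains $t_*$ and stays away from all other echoes. Maximality gives $|\hat\phi(\xi_2)|\ge1-O(\Omega^{-1})$, where $\xi_2=2\Omega(t_2-t_*)$. Because $|\hat\phi|<1$ away from zero and $\hat\phi$ decays, $\xi_2\to0$. Consequently,

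$$
\arg(\Sigma_2\overline{\Sigma_1})=-\xi_2+O(\Omega^{-1}),\qquad \hat t=t_*+O(\Omega^{-2}).
$$

Finally, $\Omega/N$ tends to a positive constant and $\partial_RT>0$. ∎

Frequency errors of size $O(1/k)$ only alter the remainder in Eq. (3). They leave the rate unchanged.

### B. Width of the radius posterior

SBI approximates the posterior of $R$ under a prior on stellar models. Define the EOS noise that remains after $N$ pressure modes by

$$
\sigma_N^2=\mathbb E\big[\operatorname{Var}(R\mid M,f,p_1,\dots,p_N)\big].
$$

Reference [4] treats $N=1$. No estimator using the same inputs can have a mean squared error below $\sigma_1^2$, so a gain over the ideal posterior must come from further information.

**Corollary.** *Take any prior on stars satisfying (A1)–(A3) with a common top layer and radii in the range of Sec. II C. Then $\sigma_N$ decreases monotonically to zero.*

*Proof.* By Theorem 2, $R$ is a measurable function of $M$ and the frequency sequence. The posterior means form a bounded martingale, which therefore converges to $R$ in $L^2$. Their mean squared errors $\sigma_N^2$ cannot increase under further conditioning. ∎

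The EOS noise thus has no floor. For every such prior, finitely many modes suffice to go below any prescribed scatter, including the tens of meters found in Ref. [4].

### C. Remaining systematic errors

Errors in the mass or in the top-layer EOS propagate directly. To leading order, $R$ is proportional to $M^{1/2}$ and to $(\int_0^{h_*}dh/c)^{-1/2}$.

Assumption (A3) needs an interface at a known pressure. The single-segment crust of Ref. [17], the study from which Ref. [4] takes its parametrizations, has no internal interface. Our results apply to piecewise smooth cores from those parametrizations once they are attached to a layered crust.

The bound (8) is asymptotic, and we have not evaluated $C$. For $M=1.4\,M_\odot$ and $R=12$ km, the SLy top layer has $t_*\approx12\,\mu$s. Its echo modulates the spectrum with a period $1/(2t_*)\approx42$ kHz, so the modes must span a considerably wider band than this.

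## IV. Conclusions

We have shown that the mass and the quadrupolar pressure modes determine the radius exactly in general relativity, given only the EOS of a thin surface layer with a reflecting base. To our knowledge, Eq. (6) is the first such relation. Compared with $R(M,f,p_1)$ and its SBI counterpart, it has no EOS noise and no fitted coefficients. Its convergence holds star by star, including for stratified cores and cores with slow phase transitions.

These gains require many modes. We have not improved the prediction from $f$ and $p_1$ alone, which remains the more practical tool. A numerical study should determine how quickly $\sigma_N$ falls for small $N$, and whether deeper echoes such as that of neutron drip can lower the required frequencies. Crust elasticity, rotation, and rapid phase conversion lie outside our assumptions.

---

# Supplemental Material

Throughout, $|\operatorname{Im}\omega|\le C_0$ and $\operatorname{Re}\omega$ is large. In estimates, $\omega$ stands for $|\omega|$. The symbol $\lesssim$ hides constants independent of frequency and position. We set $L=l(l+1)$.

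## S1. Perturbation equations

We use the Regge–Wheeler gauge variables of Lindblom and Detweiler [18], without factoring out powers of $r$. With $\mathcal Y=Y_{lm}e^{i\omega t}$, the metric perturbations and displacements are

$$
\delta g_{tt}=-\alpha^2H\mathcal Y,\quad \delta g_{tr}=-i\omega H_1\mathcal Y,\quad
\delta g_{rr}=-\beta^2H\mathcal Y,\quad \delta g_{AB}=-Kg_{AB}\mathcal Y,
$$

$$
\xi^r=W\mathcal Y/(\beta r^2),\qquad \xi^\vartheta=-V\partial_\vartheta\mathcal Y/r^2 .
$$

Put $S=\alpha^2(H-K)/r$ and $x=\int_0^r\beta\,dr/\alpha$. The $r\vartheta$ Einstein equation and the algebraic identity of Ref. [18] read

$$
\omega^2H_1=-(rS)'-2\alpha^2gK, \tag{S1}
$$

$$
\Big(\frac{\omega^2}{\alpha^2}+k_1\Big)K
=8\pi w\Big(\frac{\omega^2V}{\alpha^2}+\frac{gW}{\beta r^2}\Big)
+\Big(\frac{\omega^2}{\alpha^2\beta^2}-\frac{L\mu}{2r^3}\Big)\frac{H_1}r
-\Big(\frac{L-2}{2r^2}+k_2\Big)\frac{rS}{\alpha^2}. \tag{S2}
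$$

Here $k_1=2m/r^3+g\mu/r^2-4\pi w$ and $k_2=(2m+\mu)/r^3-4\pi w$ are bounded. The $t\vartheta$ and $tr$ equations are

$$
\Big(\frac{\alpha H_1}\beta\Big)'=\alpha\beta(H+K-16\pi wV),\qquad
K'=\frac{H-K}r+gK+\frac{LH_1}{2r^2}-\frac{8\pi w\beta W}{r^2}.
$$

Differentiating Eq. (S1) and using these two equations with Eq. (S2) gives

$$
S_{xx}+(\omega^2-\mathcal V)S=\mathcal UK, \tag{S3}
$$

$$
\mathcal V=\alpha^2\Big[\frac L{r^2}-\frac{2m}{r^3}-4\pi(\epsilon+3p)\Big],\qquad
\mathcal U=-\frac{4\alpha^4}r\Big[\frac{g\mu}{r^2}+4\pi\epsilon-\frac{3m}{r^3}\Big].
$$

This is Eq. (14) of Ref. [19]. Its derivation does not assume barotropy.

The angular Euler equation expresses the Lagrangian pressure perturbation as

$$
\Pi\equiv-\Delta p/w=\omega^2V/\alpha^2+gW/(\beta r^2)+H/2 .
$$

With $\mathcal A=\epsilon'/w+g/c^2$, baryon conservation and the radial Euler equation are

$$
W'=r^2\beta\Big(\frac\Pi{c^2}+\frac H2+K\Big)-L\beta V,\qquad
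\Big(\frac V{\alpha^2}\Big)'=\frac{H_1-\beta W/r^2}{\alpha^2}-\frac{\mathcal A\Pi}{\omega^2}. \tag{S4}
$$

For large $\omega$, Eqs. (S1) and (S2) determine $K$ and $H_1$ from $(V,W,S,S_x)$. Equations (S3) and (S4) are therefore equivalent to the fourth-order system of Ref. [18]. Substituting Eq. (S1) into Eq. (S2) gives

$$
|K|\lesssim w|V|+\omega^{-2}\big(w|W|/r+|S_x|+|S|/r\big). \tag{S5}
$$

Two independent solutions are regular at the center, and three satisfy $\Delta p(R)=0$ [18]. At slow interfaces, $W$, $\Delta p$, $K$, $H$, and $H_1$ are continuous [20], and hence so are $S$ and $S_x$.

We now separate sound from gravitational waves. Let $\eta>0$ be continuous with $\eta'/\eta=-g/c^2$, and define

$$
\zeta=\frac{w\alpha}\eta,\qquad Y=\frac{\eta^2r^2}{wc},\qquad U=\frac{\zeta V}{\alpha^2},\qquad J=\eta W .
$$

Then $\zeta'/\zeta=\mathcal A$, and Eq. (S4) becomes

$$
U_s=-J/Y+E_1,\qquad J_s=Y\big[(\omega^2-L\alpha^2c^2/r^2)U+E_2\big],
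$$

$$
E_1=\frac{\zeta c}{\alpha\beta}\Big[H_1-\frac{\alpha^2\mathcal A}{\omega^2}\Big(\frac{gW}{\beta r^2}+\frac H2\Big)\Big],\qquad
E_2=\zeta\Big[\frac{1+c^2}2H+c^2K\Big].
$$

Finally, let $y=(u,v,b_1,b_2)$, where

$$
u=\omega^2\sqrt Y\,U,\quad v=\omega\big[(\sqrt Y)_sU-J/\sqrt Y\big],\quad b_1=\omega^2S,\quad b_2=\omega S_x .
$$

Conversely, $J=(\sqrt Y)_su/\omega^2-\sqrt Yv/\omega$. With $q=(\sqrt Y)_{ss}/\sqrt Y+L\alpha^2c^2/r^2$, the exact equations are

$$
\begin{aligned}
u_s&=\omega v+\omega^2\sqrt Y E_1, &
v_s&=-\omega u+qu/\omega+\omega(\sqrt Y)_sE_1-\omega\sqrt YE_2,\\
(b_1)_x&=\omega b_2, &
(b_2)_x&=-\omega b_1+\mathcal Vb_1/\omega+\omega\,\mathcal UK .
\end{aligned} \tag{S6}
$$

## S2. Proof of Theorem 1

**Comparison system.** For $\nu>-\frac12$ and bounded $z>0$, consider

$$
\partial_zy_1=\omega y_2,\qquad \partial_zy_2=\big[-\omega+\nu(\nu+1)/(\omega z^2)\big]y_1 .
$$

Its regular solution is $y_1=(\pi\omega z/2)^{1/2}J_{\nu+1/2}(\omega z)$. At fixed $z$, the pair $(y_1,y_2)$ equals $(\sin,\cos)(\omega z-\nu\pi/2)+O(1/\omega)$. Define

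$$
\chi(z)=\frac{|\omega|z}{1+|\omega|z},\qquad |y|_\nu=\frac{|y_1|}{\chi^{\nu+1}}+\frac{|y_2|}{\chi^\nu},
$$

and note that $z\lesssim\chi\le|\omega|z$.

By the standard Bessel bounds [21], the regular solution has bounded norm. A second solution with unit Wronskian has norm $\lesssim\chi^{-2\nu-1}$. Data $y$ at $z'$ have coefficients $\lesssim|y|_\nu$ and $\lesssim\chi(z')^{2\nu+1}|y|_\nu$ along these two solutions. Since $\chi$ increases, propagation toward larger $z$ is uniformly bounded in this norm.

Suppose a system differs from a direct sum of such systems, or of free oscillators, by terms of norm $\lesssim\|y\|/\omega$. Duhamel's formula is then a Volterra equation with kernel $O(1/\omega)$. Its iteration converges to solutions that are holomorphic in $\omega$ and lie within $O(1/\omega)$ of the unperturbed ones. We verify this condition in three regions.

**Center.** The background is smooth in $r^2$. Thus $s$, $x$, and $\sqrt Y$ are comparable to $r$, and $g,\mathcal A,\mathcal U=O(r)$. Both $q-L/s^2$ and $\mathcal V-L/x^2$ are bounded.

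Use $\nu=l$ for both pairs, with $\chi=\chi(r)$ and $\|y\|=|(u,v)|_l+|b|_l$. The definitions give

$$
r|V|+|S|\lesssim\chi^{l+1}\|y\|/\omega^2,\qquad |W|/r+|S_x|\lesssim\chi^l\|y\|/\omega .
$$

Equations (S5) and (S1) then give

$$
r|K|+r|H|+r|E_2|\lesssim\chi^{l+1}\|y\|/\omega^2,\qquad
|H_1|+|E_1|\lesssim\chi^{l+1}\|y\|/\omega^3 .
$$

Every term of Eq. (S6) outside the comparison system is therefore $\lesssim\chi^{l+1}\|y\|/\omega$. We obtain two regular solutions, one acoustic and one gravitational to leading order.

**Intermediate region.** Away from the center and the surface, all coefficients are bounded. We have $V,K,H=O(|y|/\omega^2)$, $W=O(|y|/\omega)$, and $H_1=O(|y|/\omega^3)$. Hence Eq. (S6) describes two free oscillators, up to terms $O(|y|/\omega)$.

At an interface, $b$ and $J$ are continuous. Continuity of $w\Pi=\eta\omega^2U/\alpha+O(|y|/\omega)$ shows that $u/\sqrt Y$ is continuous up to $O(|y|/\omega)$. To that accuracy, crossing outward acts as

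$$
(u,v)\mapsto(\kappa u,v/\kappa),\qquad \kappa^2=(wc)_{\rm in}/(wc)_{\rm out}.
$$

For $P=v-iu$ and $Q=v+iu$, this is the second map in Eq. (1), times a positive constant. The first map is free propagation with the common phase $e^{-i\omega d_j}$ removed. The initial ratio $Q/P=(-1)^l$ comes from the Bessel phase at the center.

**Surface.** Let $z=\tau-s$. In the top layer, $\mathcal A=0$ and $\zeta$ is constant. Since $c^{-2}=d\ln w/dh-1$, the ratio $c^2/h$ is smooth and positive. Because $n>1$, the structure equations make $r$, $m$, and $g$ twice continuously differentiable in $h$.

Integrating $dz/dh=\beta/(\alpha cg)$ shows that $z^2/h$ is a positive $C^2$ function of $h$. Hence $Y$ is $z^{2\lambda+2}$ times a positive $C^2$ function of $z^2$. It follows that

$$
q=\lambda(\lambda+1)/z^2+O(1),\qquad c\asymp z,\qquad w\asymp\eta\asymp z^{2\lambda+3}.
$$

Compare $(u,-v)$ with the Bessel system of index $\lambda>-\frac12$, and $b$ with a free oscillator. With $\|y\|=|(u,v)|_\lambda+|b|$, we obtain

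$$
w|V|\lesssim z^{\lambda+2}|u|/\omega^2,\qquad w|W|\lesssim\chi^{2\lambda+1}\|y\|/\omega,
$$

$$
|K|+|H|+|E_2|\lesssim\|y\|/\omega^2,\qquad |E_1|\lesssim z\|y\|/\omega^3 .
$$

The perturbation of the acoustic pair is $\lesssim\chi^{\lambda+1}\|y\|/\omega$, and that of $b$ is $\lesssim\|y\|/\omega$. We obtain three solutions, labeled by the Bessel amplitude and by $b(R)$. In each, $wV$ and $wW$ vanish at the surface, so $\Delta p(R)=0$.

**Exterior.** The Zerilli function

$$
Z=\frac{r(rK-\alpha^2H_1)}{(L-2)r/2+3M}
$$

obeys $Z_{xx}+(\omega^2-V_Z)Z=0$ and $K=Z_x+O(Z)$ [18,19]. Its outgoing solution is defined by decay along the ray $r=R-i\sigma$, $\sigma\to\infty$. On this ray $V_Z$ is integrable, and $e^{-2i\omega(x'-x)}$ is bounded when $x'$ lies beyond $x$. The Volterra equation for $Ze^{i\omega x}$ therefore gives $Z_x/Z=-i\omega+O(1/\omega)$ at $R$.

In vacuum, Eqs. (S1) and (S2) give

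$$
\omega^4Z=-b_1+O(|b|/\omega),\qquad \omega^3Z_x=-b_2+O(|b|/\omega).
$$

The outgoing condition is thus $b_2=[-i+O(1/\omega)]\,b_1$. It leaves two of the three surface solutions.

**Matching.** Quasinormal modes are the zeros of the determinant of the two central and two surface solutions, evaluated at a fixed point in the top layer. Up to $O(1/\omega)$, this determinant is the product of a gravitational and an acoustic Wronskian.

The gravitational Wronskian is $e^{i\omega x(R)}$ times a constant phase, so it is bounded away from zero. The acoustic surface solution is $(u,v)=(\sin,-\cos)(\omega z-\lambda\pi/2)$, for which $Q/P=e^{-2i\omega z+i\pi\lambda}$. Hence the acoustic Wronskian is

$$
D_0(\omega)=\text{const}\times e^{-i\omega\tau}\mathcal D(\omega).
$$

It is real for real $\omega$, because both leading-order solutions are. The mode condition is therefore $D_0(\omega)+O(1/\omega)=0$, with a holomorphic remainder.

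**Zeros.** The interface map multiplies $|P|^2-|Q|^2$ by $1-\gamma_j^2$. By induction, for $\operatorname{Im}\omega\ge0$,

$$
|Q|\le|P|,\qquad |P|\ge\prod_j(1-|\gamma_j|)>0,
$$

with $|Q|=|P|$ on the real axis. Write $\mathcal D=P(1-F)$. Then $|F|\le e^{-2t_*\operatorname{Im}\omega}$ in the upper half-plane. Together with the reality of $D_0$, this shows that all zeros are real and that $|D_0|\gtrsim|\operatorname{Im}\omega|$ in the strip.

On the real axis, $F=e^{2i\Theta}$. The Cauchy–Riemann equations give $\Theta'\ge t_*$, and $\Theta'$ is bounded above because $|P|$ is bounded below. The zeros, located at $\Theta\in\pi\mathbb Z$, are therefore simple and uniformly separated. Moreover, $|\mathcal D|=2|P||\sin\Theta|$ on the real axis. Since $D_0'$ is bounded in the strip, the two lower bounds combine to

$$
|D_0(\omega)|\gtrsim\operatorname{dist}(\omega,\{\text{zeros}\}). \tag{S7}
$$

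By Rouché's theorem, for a large constant $C$, each disk of radius $C/\omega$ around a large zero contains exactly one mode. By Eq. (S7), there are no high-frequency modes in the strip outside these disks. ∎

## S3. Proof of Lemma 1

By Eq. (1), $P$ and $Q$ are polynomials in the exponentials $e^{2i\omega d_j}$ with real coefficients. Their constant terms are $1$ and $\gamma_*$. For large $\operatorname{Im}\omega$, we have the absolutely convergent expansion

$$
\log\mathcal D=\log P+\log\big(1-e^{-i\pi\lambda}e^{2i\omega t_*}Q/P\big)
=\sum_{\theta\in\mathcal E\setminus\{0\}}a_\theta e^{2i\omega\theta}.
$$

The first logarithm has real coefficients. The second begins at $\theta=t_*$, with coefficient $-e^{-i\pi\lambda}\gamma_*$. Thus $a_\theta$ is real for $\theta<t_*$, and

$$
\operatorname{Im}a_{t_*}=\gamma_*\sin\pi\lambda=\gamma_*\cos\pi n .
$$

This holds even if an interior echo coincides with $t_*$. Setting $A_0=\tau/\pi$ and $A_\theta=-\theta a_\theta/\pi$ gives Eq. (4).

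Let $\Psi$ have a smooth, compactly supported Fourier transform. Integrate $\Psi D_0'/D_0$ along two horizontal lines far above and below the real axis. Equation (S7) allows the contour to be closed between zeros. On the upper line,

$$
D_0'/D_0=-i\tau+\sum_{\theta>0}2i\theta a_\theta e^{2i\omega\theta},
$$

and the lower line follows by reflection. The residue theorem gives, for the zeros $\omega_k^0$ of $\mathcal D$,

$$
\sum_k\Psi(\omega_k^0)=\int_{\mathbb R}\Psi(\omega)\Big[A_0+\sum_{\theta>0}\big(A_\theta e^{2i\omega\theta}+\overline{A_\theta}e^{-2i\omega\theta}\big)\Big]d\omega ,
$$

where only finitely many terms contribute. Hence the tempered distribution $\sum_ke^{-2i\omega_k^0t}$ is a locally finite sum of point masses at $\pm\mathcal E$.

Inserting the window convolves this distribution with a multiple of $\hat\phi(2\Omega t)$. Outside any fixed neighborhood of zero, this function decays faster than every power of $\Omega$, in every Schwartz seminorm. Only the nearest point mass therefore contributes, up to $O(\Omega^{-\infty})$. This proves Eq. (3) for the zeros $\omega_k^0$.

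By Theorem 1, replacing them by the true frequencies changes each of the $O(\Omega)$ terms by $O(1/\Omega)$. After division by $\Omega$, the total change is $O(1/\Omega)$. ∎

## References

[1] N. Andersson and K. D. Kokkotas, Mon. Not. R. Astron. Soc. **299**, 1059 (1998).

[2] H. K. Lau, P. T. Leung, and L. M. Lin, Astrophys. J. **714**, 1234 (2010).

[3] I. G. Chu and C. A. Raithel, arXiv:2609.30143.

[4] C. J. Krüger and S. H. Völkel, arXiv:2601.03945.

[5] H. Yousefi Dezdarani *et al.*, arXiv:2604.21039; M. M. S. Mendes *et al.*, arXiv:2602.19363.

[6] D. McLoughlin and M. P. Solon, arXiv:2611.33285.

[7] L. K. Tsui and P. T. Leung, Phys. Rev. Lett. **95**, 151101 (2005).

[8] A. I. Chugunov, Mon. Not. R. Astron. Soc. **371**, 363 (2006).

[9] D. Neill *et al.*, arXiv:2606.09621.

[10] D. O. Gough, Lect. Notes Phys. **367**, 283 (1990).

[11] A. McNabb, R. S. Anderssen, and E. R. Lapwood, J. Math. Anal. Appl. **54**, 741 (1976).

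[12] V. Sagun, G. Panotopoulos, and I. Lopes, Phys. Rev. D **101**, 063025 (2020).

[13] M. Tassoul, Astrophys. J. Suppl. **43**, 469 (1980).

[14] J. Ilmavirta, M. V. de Hoop, and V. Katsnelson, arXiv:2302.14158.

[15] S. Yoshida and Y. Kojima, Mon. Not. R. Astron. Soc. **289**, 117 (1997).

[16] J. S. Read, B. D. Lackey, B. J. Owen, and J. L. Friedman, Phys. Rev. D **79**, 124032 (2009).

[17] C. J. Krüger and M. Celato, arXiv:2509.11882.

[18] L. Lindblom and S. L. Detweiler, Astrophys. J. Suppl. **53**, 73 (1983); S. L. Detweiler and L. Lindblom, Astrophys. J. **292**, 12 (1985).

[19] G. Allen, N. Andersson, K. D. Kokkotas, and B. F. Schutz, Phys. Rev. D **58**, 124012 (1998).

[20] G. Miniutti *et al.*, Mon. Not. R. Astron. Soc. **338**, 389 (2003).

[21] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).
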